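\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\def\oo#1{\mathrel{{}_{(#1)}}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\def\Vir{\mathrm{Vir}}
\def\Loc{\mathrm{Loc}}
\def\HH{\mathrm{HH}}
\def\HL{\mathrm{H}}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\tC{\widetilde{\mathrm C}}
\def\tK{\widetilde{\mathrm K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[The Cartan--Eilenberg Theorem for conformal envelopes]
{The Cartan--Eilenberg Theorem for universal associative envelopes of Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

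\begin{document}

\begin{abstract}
We prove that the cohomology of a finite Lie conformal algebra is the direct
limit of the Hochschild cohomologies of its universal associative envelopes,
provided that the algebra is balanced. This condition holds for all finite
algebras without a Virasoro quotient and for the Virasoro, Heisenberg--Virasoro
and affine Virasoro algebras. For semisimple algebras it is also necessary.
The proof replaces the Hochschild complex of an envelope with an explicit Koszul
complex. As corollaries, we obtain effective comparison theorems for the
Kac--Moody and Virasoro conformal algebras.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras \cite{Kac} encode the commutation relations of chiral
fields. Their cohomology was introduced by Bakalov, Kac and Voronov \cite{BKV},
together with the Hochschild cohomology of associative conformal algebras.
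For ordinary algebras the two theories are tied together by the theorem of
Cartan and Eilenberg \cite[Chapter XIII]{CE}: for every bimodule $M$ over
$U(\mathfrak g)$, antisymmetrization of cochains gives
$\HH^n(U(\mathfrak g),M)\simeq \HL^n(\mathfrak g,M^{\ad})$.

A Lie conformal algebra $L$ has no single universal envelope. One has to
prescribe a bound $N$ for the locality of the generators \cite{Ro2000}, and the
result is a tower of associative conformal algebras
\[
 U_1\leftarrow U_2\leftarrow U_3\leftarrow\cdots .
\]
Its levels have different cohomology. Kolesnikov and Kozlov \cite{KK} noticed
that the Kac--Moody cocycle of a current algebra $\Cur\mathfrak g$ is invisible
on $U_1$, and deduced from their standard bases that it is carried by $U_2$ and
$U_3$. This was the first of their reasons for studying higher locality.
For the Virasoro conformal algebra $\Vir$, the Hochschild cohomology of $U_2$
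was studied in \cite{Koz,AK1}, and that of $U_3$ in \cite{AKL,AK2}.
Each of these calculations concerns a particular algebra at a particular level.
We know of no earlier general result which tells how much of the cohomology of
$L$ is recorded by its envelopes.

The aim of this paper is to prove a conformal version of the Cartan--Eilenberg
Theorem. It takes the form
\begin{equation}\label{eq:main}
 \varinjlim_N \HH^n(U_N,M)\simeq \HL^n(L,M^{\ad}),\qquad n\ge 0,
\end{equation}
where $M$ is an arbitrary conformal bimodule over one of the envelopes, for
example, a finite $L$-module. Thus every cohomology class of $L$ comes from an
envelope, and every Hochschild class that vanishes on $L$ disappears at a higher
level.

We prove \eqref{eq:main} for all finite \emph{balanced} algebras $L$
(Theorem~\ref{thm:CE}). Every irreducible finite $L$-module determines a
homomorphism $L\to\Vir$, the principal symbol of the action. Roughly speaking,
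$L$ is balanced if all factors of its adjoint module have the same symbol.
This class contains every finite algebra without a quotient isomorphic to
$\Vir$, in particular, all solvable, current and Kac--Moody algebras. It also
contains $\Vir$, the semidirect products $\Vir\ltimes\Cur\mathfrak g$ and their
extensions by a torsion center. The hypothesis cannot be dropped. For a finite semisimple
algebra, \eqref{eq:main} holds if and only if the algebra is balanced
(Theorem~\ref{thm:ss}); it fails already for $\Vir\oplus\Vir$ with scalar
coefficients. We do not know whether the hypothesis is necessary for all
non-semisimple algebras.

The main step concerns one envelope at a time. For a cofinal family of locality
functions, we show that the Hochschild complex may be replaced with a small
complex (Theorem~\ref{thm:small}). It is built from polynomials that are
skew-symmetric up to a prescribed order of vanishing on the diagonals
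$x_i=x_{i+1}$. The direct limit of the small complexes is exactly the cochain
complex of~$L$.

This description also gives effective statements. If $L$ and $M$ are graded by
conformal weights bounded from below, then the limit is attained at an explicit
level, in all degrees at once (Theorem~\ref{thm:stable}). For $L=\Vir$ and
$N\ge3$, the envelope $U_N$ has the same cohomology as $L$ with coefficients in
the module $M(\Delta,\alpha)$ unless $\Delta$ is an integer not exceeding
$3-2\lceil N/2\rceil$, and this bound is exact. For a semisimple Lie algebra
$\mathfrak g$, all scalar cohomology classes of the Kac--Moody conformal algebra
come from $U_2$. This extends the observation of \cite{KK} to all degrees.

Several tools are borrowed. The small complex is a conformal version of Priddy's
complex of a filtered Koszul algebra \cite{Pr}. The reduction of a PBW-type
statement to a calculation in length three follows \cite{BG,PP}. The ideals in
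Lemma~\ref{lem:poly} are of the kind studied by Postnikov and Shapiro
\cite{PS}. PBW-type theorems for current algebras at $N=2,3$ were proved in
\cite{KK}.

\section{Preliminaries in conformal algebras and their cohomology}

\subsection{Envelopes and annihilation algebras}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and
$H=\Bbbk[\partial]$. A conformal algebra is an $H$-module $C$ with a bilinear
operation
\[
 (a\oo\lambda b)=\sum_{n\ge0}\frac{\lambda^n}{n!}(a\oo n b)\in C[\lambda]
\]
such that $(\partial a\oo\lambda b)=-\lambda(a\oo\lambda b)$ and
$(a\oo\lambda\partial b)=(\partial+\lambda)(a\oo\lambda b)$. It is finite if it
is finitely generated over $H$. For the Lie and associative identities and for
conformal modules we refer to \cite{Kac,BKV}. An associative conformal algebra
$C$ gives a Lie conformal algebra $C^{(-)}$ with
$[a\oo\lambda b]=(a\oo\lambda b)-(b\oo{-\partial-\lambda}a)$. The same formula
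turns a $C$-bimodule $M$ into a $C^{(-)}$-module $M^{\ad}$.

Let $L$ be a finite Lie conformal algebra, let $X$ be a finite set generating it
over $H$, and let $N\colon X\times X\to\mathbb Z_+$. The envelope $U(L;X,N)$ is
universal among associative conformal algebras $C$ with a homomorphism
$L\to C^{(-)}$ such that $(a\oo n b)=0$ for $a,b\in X$, $n\ge N(a,b)$
\cite{Ro2000}. If $N$ is constant, we write $U_N$ or $U_N(L)$. A locality bound
for one finite generating set gives a bound for any other. Hence the limit in
\eqref{eq:main} does not depend on $X$, and it may be calculated along any
cofinal family of locality functions.

A finite $L$-module $M$ is a left $U_N$-module for large $N$, since the conformal
endomorphisms of $M$ form an associative conformal algebra. With the zero right
action it is a bimodule, and $M^{\ad}=M$.

The annihilation algebra of a conformal algebra $C$ is
$\cA(C)=\Bbbk[t]\otimes_H C$, where $\partial$ acts on $\Bbbk[t]$ as $-d/dt$.
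Put $a(f)=f\otimes a$ and $a(n)=t^n\otimes a$. The product is defined by either
of the equivalent formulas
\begin{equation}\label{eq:ann}
\begin{aligned}
 a(n)b(m)&=\sum_{j}\binom nj (a\oo j b)(n+m-j),\\
 (a\oo n b)(m)&=\sum_j(-1)^j\binom nj a(n-j)b(m+j).
\end{aligned}
\end{equation}
It is associative or Lie if $C$ is. A conformal bimodule $M$ is an
$\cA(C)$-bimodule: $a(n)u$ and $ua(n)$ are the coefficients of $\lambda^n/n!$ in
$(a\oo\lambda u)$ and $(u\oo{-\partial-\lambda}a)$.

\subsection{Cochain complexes}\label{subsec:coch}

We follow \cite{BKV}. A basic $n$-cochain of an associative conformal algebra
$C$ with values in a bimodule $M$ is a linear map
$\gamma\colon C^{\otimes n}\to M[\lambda_1,\dots,\lambda_n]$ which turns the
action of $\partial$ on the $i$th argument into multiplication by $-\lambda_i$.
The expansion
\begin{equation}\label{eq:series}
 \gamma_{\lambda_1,\dots,\lambda_n}(a_1,\dots,a_n)=
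 \sum_{m_1,\dots,m_n}\frac{\lambda_1^{m_1}\cdots\lambda_n^{m_n}}{m_1!\cdots m_n!}
 \,\gamma\bigl(a_1(m_1),\dots,a_n(m_n)\bigr)
\end{equation}
identifies basic cochains with those linear maps $\cA(C)^{\otimes n}\to M$ for
which all the series \eqref{eq:series} are polynomials. The differential is
\begin{multline}\label{eq:d}
 (d\gamma)(y_1,\dots,y_{n+1})=y_1\gamma(y_2,\dots,y_{n+1})
 +\gamma\bigl(\mathsf b(y_1\otimes\dots\otimes y_{n+1})\bigr)\\
 +(-1)^{n+1}\gamma(y_1,\dots,y_n)y_{n+1},
\end{multline}
where the bar differential $\mathsf b$ is the sum over $i$ of the multiplications
of the $i$th and $(i+1)$st factors, taken with the signs $(-1)^i$. Denote this
complex by $\tC(C,M)$. The basic complex $\tC(L,M)$ of a Lie conformal algebra
consists of skew-symmetric cochains, with the Chevalley--Eilenberg differential.

The operator $D=\partial+\lambda_1+\dots+\lambda_n$ commutes with $d$ and is
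injective for $n\ge1$. Equivalently,
$(D\gamma)(z)=\partial\gamma(z)+\gamma(\nabla z)$, where $\nabla$ is the
derivation $a(n)\mapsto na(n-1)$ extended to tensors. The reduced complex is
$\tC/D\tC$. Its cohomology is denoted by $\HH^n(C,M)$ or $\HL^n(L,M)$, and we put
a tilde for the cohomology of the basic complex. If $U$ is an envelope of $L$,
then the \emph{comparison map}
\[
 \rho\colon\tC(U,M)\to\tC(L,M^{\ad}),\quad
 (\rho\gamma)(y_1,\dots,y_n)=\sum_{\sigma\in S_n}\sgn(\sigma)
 \gamma(y_{\sigma1},\dots,y_{\sigma n}),
\]
commutes with $d$ and $D$.

Two reductions will be used. First, consider a quasi-isomorphism of complexes
with an operator $D$ which commutes with $D$ and is the identity in degree zero.
If $D$ is injective in positive degrees on both sides, then the reduced complexes
are also quasi-isomorphic. Indeed, $\ker D$ is the same on both sides, and it
remains to apply the five lemma to $\ker D\to\tC\to D\tC$ and to
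$D\tC\to\tC\to\tC/D\tC$.

Second, $H$-torsion elements act as zero, and a basic cochain vanishes if one of
its arguments is torsion. Let $L_0$ be the torsion of $L$. Its image in $U_N(L)$
is a torsion ideal with quotient $U_N(L/L_0)$. So none of our complexes changes
when $L$ is replaced with the free $H$-module $L/L_0$. For instance, the
Kac--Moody conformal algebra $K(\mathfrak g)$ may be replaced with
$\Cur\mathfrak g$.

\subsection{Balanced algebras}

\begin{definition}\label{def:bal}
Let $s\colon L\to\Bbbk[\lambda]$, $c\mapsto s_c$, be a linear map. An $L$-module
$V$ is \emph{balanced with symbol} $s$ if it has a finite $H$-basis $X$ and
integer weights $w_a$, $a\in X$, such that
\begin{equation}\label{eq:bal}
 (c\oo\lambda a)=s_c(\lambda)\partial a+\sum_{b\in X}p_{c,a}^b(\partial,\lambda)b,
 \qquad \deg_\partial p_{c,a}^b\le w_a-w_b,
\end{equation}
for all $c\in L$ and $a\in X$. Here $\deg0=-\infty$. A finite Lie conformal
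algebra $L$ is \emph{balanced} if the adjoint module $L/L_0$ is balanced.
\end{definition}

\begin{example}\label{ex:bal}
Recall that $\Vir=Hv$ with $[v\oo\lambda v]=(\partial+2\lambda)v$. Let
$\mathfrak g$ be a finite-dimensional Lie algebra. In
$\Vir\ltimes\Cur\mathfrak g$ we have $[a\oo\lambda b]=[a,b]$,
$[v\oo\lambda a]=(\partial+\lambda)a$ and $[a\oo\lambda v]=\lambda a$ for
$a,b\in\mathfrak g$. Hence $\Cur\mathfrak g$, $\Vir$ and
$\Vir\ltimes\Cur\mathfrak g$ are balanced with equal weights, $s_v=1$ and
$s_a=0$.
\end{example}

To produce other examples we use the classification of finite irreducible modules
(\cite{CK} and \cite[Section~8]{DK}; see also \cite[Section~14]{BDK}) in the
following form. If $V$ is a finite irreducible module with a nontrivial action of
a finite Lie conformal algebra $L$, then $V=H\otimes V^0$, $\dim V^0<\infty$, and
\begin{equation}\label{eq:irr}
 (c\oo\lambda u)=s_c(\lambda)\partial u+\Phi_c(\lambda)u,\qquad c\in L,\ u\in V^0,
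\end{equation}
where $s_c\in\Bbbk[\lambda]$ and $\Phi_c\in\End(V^0)[\lambda]$. The coefficient of
$\partial$ in the module identity gives
$s_{[c\oo\lambda c']}(\lambda+\mu)=(\lambda-\mu)s_c(\lambda)s_{c'}(\mu)$. This
means that $c\mapsto s_c(-\partial)v$ is a homomorphism $L\to\Vir$. It is zero or
surjective, since $\Vir$ has no proper nonzero subalgebras.

\begin{proposition}\label{prop:crit}
The adjoint module $L/L_0$ of a finite Lie conformal algebra has a finite chain
of submodules whose factors are balanced, with symbols given by homomorphisms
$L\to\Vir$. If these homomorphisms coincide, then $L$ is balanced. In particular,
$L$ is balanced in each of the following cases:
\begin{enumerate}
\item[(i)] $L$ has no quotient isomorphic to $\Vir$;
\item[(ii)] there is just one epimorphism $L\to\Vir$, and some $v\in L$ satisfies
$[v\oo0a]=\partial a$ for all $a\in L$.
\end{enumerate}
\end{proposition}

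\begin{proof}
Take a maximal chain of submodules with torsion-free factors, and let $V$ be one
of the factors. If the action on $V$ is trivial, put $s=0$. Otherwise, let $V'$
be the submodule generated by all $(c\oo n u)$, $c\in L$, $u\in V$. Every nonzero
submodule of $V$ has a torsion quotient, on which $L$ acts trivially. So it
contains $V'$, and $V'$ is irreducible. Choose $0\ne f\in H$ with
$fV\subseteq V'$. Since $(c\oo\lambda fu)=f(\partial+\lambda)(c\oo\lambda u)$, the
action on $V'$ is nontrivial and thus has the form \eqref{eq:irr}.

Define $\deg u=\deg_\partial(fu)-\deg f$ for $u\in V$, and extend $\deg$ to
$V[\lambda]$ by the maximum over the coefficients. By \eqref{eq:irr}, the operator
$\Psi u=(c\oo\lambda u)-s_c(\lambda)\partial u$ does not increase the degree on
$V'$. The identity
\[
 f(\partial+\lambda)\Psi u=\Psi(fu)
 -s_c(\lambda)\partial\bigl(f(\partial+\lambda)-f(\partial)\bigr)u
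\]
shows that the same is true on $V$. Choose an $H$-basis of $V$ with the least sum
of degrees, and put $w_a=\deg a$. The leading coefficients of the elements $fa$
are linearly independent, for otherwise one of the degrees could be lowered.
Therefore $\deg\sum p_aa=\max(\deg p_a+w_a)$, and \eqref{eq:bal} follows.

Suppose all symbols coincide, and lift the bases of the factors to $L/L_0$. The
action is block triangular. Its entries have bounded degree in $\partial$ because
$L$ is finite. Adding sufficiently fast increasing constants to the weights of the
successive factors, we obtain \eqref{eq:bal} for $L/L_0$. In case (i) all symbols
are zero. In case (ii) they are all nonzero, since $s_v(0)=1$ on every factor.
\end{proof}

\section{Standard bases and the Koszul property}\label{sec:basis}

\subsection{Locality relations}

Throughout this section $L$ is balanced and free over $H$, and $X$, $w$ are as in
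Definition~\ref{def:bal}. We call $w$ \emph{admissible} if, in addition, all
$w_a$ are positive and the polynomials
\[
 [a\oo\lambda b],\qquad [a\oo\lambda[b\oo{\mu-\lambda}c]],\qquad a,b,c\in X,
\]
have degree less than $N_w(a,b)=w_a+w_b$ in $\lambda$. Any weights satisfying
\eqref{eq:bal} become admissible after adding a large constant. The constant
weight $w=m$ is admissible for $\Cur\mathfrak g$ if $m\ge1$, and for $\Vir$ and
$\Vir\ltimes\Cur\mathfrak g$ if $m\ge2$.

Fix admissible $w$ and put $U=U(L;X,N_w)$. The Lie algebra $\cL=\cA(L)$ has a
basis of \emph{letters} $a(n)$, $a\in X$, $n\ge0$. We write
\[
 a_1(n_1)\otimes\dots\otimes a_p(n_p)
 =(a_1\otimes\dots\otimes a_p)\,x_1^{n_1}\cdots x_p^{n_p}.
\]
This word has \emph{length} $p$ and \emph{degree} $n_1+\dots+n_p$. Put
\[
 \Loc=\bigoplus_{a,b\in X}(a\otimes b)(x_1-x_2)^{w_a+w_b}\Bbbk[x_1,x_2]
 \subseteq\cL\otimes\cL .
\]
This space is stable under the transposition of the factors. For
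$r\in\cL\otimes\cL$, let $[r]$ and $\ad(r)$ be the images of $r$ under the maps
$y\otimes z\mapsto[y,z]$ and $y\otimes z\mapsto\ad y\ad z$.

\begin{lemma}\label{lem:loc}
The space $\Loc$ is an $\cL$-submodule of $\cL\otimes\cL$. For $r\in\Loc$ we have
$[r]=0$ and $\ad(r)=0$.
\end{lemma}

\begin{proof}
Let $c\in L$ and $f\in\Bbbk[t]$. By \eqref{eq:ann} and \eqref{eq:bal},
\[
 [c(f),a(g)]=-a\bigl((\varphi g)'\bigr)+\sum_{b\in X}b(D_{ba}g),
 \qquad \varphi=s_c(d/dt)f,
\]
where $D_{ba}$ is a differential operator of order at most $w_a-w_b$. On
$\cL\otimes\cL$, the first summand acts as minus the sum of the vector field
$\varphi(x_1)\partial/\partial x_1+\varphi(x_2)\partial/\partial x_2$ and a
multiplication operator. This vector field is tangent to the diagonal, so it
preserves every power of the ideal $(x_1-x_2)$. The operator $D_{ba}$ replaces
$a$ with $b$ in one of the factors and lowers the order of vanishing on the
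diagonal by at most $w_a-w_b$. Hence $\Loc$ is a submodule.

The series $a\{\lambda\}=\sum_n a(n)\lambda^n/n!$ satisfy
\[
\begin{aligned}
 {[a\{\lambda\},b\{\mu\}]}&=[a\oo\lambda b]\{\lambda+\mu\},\\
 [a\{\lambda\},[b\{\mu\},c\{\nu\}]]&=[a\oo\lambda[b\oo\mu c]]\{\lambda+\mu+\nu\}.
\end{aligned}
\]
By admissibility, both right-hand sides are annihilated by
$(\partial/\partial\lambda-\partial/\partial\mu)^{w_a+w_b}$. This is the second
assertion.
\end{proof}

Let $\Lambda^n\subseteq\cL^{\otimes n}$ be the space of skew-symmetric tensors.
In the tensor algebra $T(\cL)$, put
\[
 R=\Lambda^2+\Loc,\qquad P=\{r-\tfrac12[r]\mid r\in R\}.
\]
Thus $P$ is spanned by $\Loc$ and the elements $y\otimes z-z\otimes y-[y,z]$.

\begin{lemma}\label{lem:pres}
The unital algebra $A=\Bbbk\oplus\cA(U)$ is isomorphic to $T(\cL)/(P)$.
\end{lemma}

\begin{proof}
By \cite{Ro1999}, the free associative conformal algebra $\Conf(X,N_w)$ has an
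$H$-basis of the elements
\begin{equation}\label{eq:normal}
 u=a_1\oo{n_1}(a_2\oo{n_2}\cdots(a_{p-1}\oo{n_{p-1}}a_p)\cdots),\qquad
 0\le n_i<N_w(a_i,a_{i+1}).
\end{equation}
By \eqref{eq:ann}, there is a homomorphism
$T(\cL)/(\Loc)\to\Bbbk\oplus\cA(\Conf(X,N_w))$, and $u(m)$ is the image of
\begin{equation}\label{eq:um}
 (a_1\otimes\dots\otimes a_p)(x_1-x_p)^{n_1}\cdots(x_{p-1}-x_p)^{n_{p-1}}x_p^m .
\end{equation}
The polynomials in \eqref{eq:um} form a basis modulo the ideal generated by
$(x_i-x_{i+1})^{N_w(a_i,a_{i+1})}$, $1\le i<p$. So this homomorphism is bijective.
The algebra $U$ is the quotient of $\Conf(X,N_w)$ by the commutation relations of
$L$, and the functor $\cA$ is right exact. By \eqref{eq:ann}, passing to this
quotient imposes precisely the relations $yz-zy=[y,z]$, $y,z\in\cL$.
\end{proof}

\subsection{The associated graded algebra}

Consider the commutative algebra $B=T(\cL)/(R)$. It is graded by the degree and
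by the number of occurrences of each $a\in X$. We call this the
\emph{multigrading}; its components are finite-dimensional. A letter $a(n)$ is
\emph{low} if $n<w_a$ and \emph{high} otherwise. Let $\cL_{\rm low}$ and
$\cL_{\rm high}$ be the spans of these letters. A commutative monomial is
\emph{standard} if it contains at most one high letter. The \emph{height} of
$a(n)$ is $(n-w_a)^2$, and the height of a monomial is the sum of the heights of
its letters.

\begin{lemma}\label{lem:poly}
Let $w_1,\dots,w_p$ be positive integers. Suppose $f$ lies in the ideal of
$\Bbbk[x_1,\dots,x_p]$ generated by $(x_i-x_j)^{w_i+w_j}$, $i<j$, and every
monomial of $f$ is divisible by at most one of the powers $x_i^{w_i}$.
Then $f=0$.
\end{lemma}

\begin{proof}
Suppose $e_j\le w_j$ for all $j$, with equality for at most one $j$. Then
$e_i+e_j<w_i+w_j$ for $i\ne j$. So the partial derivative of $f$ of multi-order
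$(e_1,\dots,e_p)$ vanishes on the line $x_1=\dots=x_p$.

The polynomial $g=\partial^{w_i}f/\partial x_i^{w_i}$ has degree less than $w_j$
in every $x_j$, $j\ne i$. Expand it in powers of $x_j-x_i$, $j\ne i$. All
coefficients vanish by the previous paragraph, so $g=0$. Thus $f$ has degree less
than $w_i$ in $x_i$ for every $i$, and its Taylor coefficients at the origin
vanish for the same reason.
\end{proof}

Put $K_0=\Bbbk$, $K_1=\cL$ and
\begin{equation}\label{eq:K}
 K_n=K_n(w)=\bigcap_{i=1}^{n-1}\cL^{\otimes(i-1)}\otimes R\otimes
 \cL^{\otimes(n-i-1)},\qquad n\ge2.
\end{equation}
Explicitly, $z\in K_n$ if and only if
$z+\tau_iz\in\cL^{\otimes(i-1)}\otimes\Loc\otimes\cL^{\otimes(n-i-1)}$ for every
$i$, where $\tau_i$ transposes the $i$th and $(i+1)$st factors. In particular,
$\Lambda^n\subseteq K_n$. The components of degree $k$ are denoted by $K_{n,k}$
and $\Lambda^n_k$.

\begin{proposition}\label{prop:koszul}
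The standard monomials form a basis of $B$. The part of total length $p$ of the
bar complex $(B_+^{\otimes n},\mathsf b)_{n\ge0}$ has homology only for $n=p$, and
this homology is $K_p$. The space $\bigoplus_pK_p$ has the same multigraded
dimensions as $\Lambda(\cL_{\rm low})\otimes T(\cL_{\rm high})$.
\end{proposition}

\begin{proof}
Take a combination of standard monomials of length $p$ which is zero in $B$, and
symmetrize it in $\cL^{\otimes p}$. The coefficient of each
$a_1\otimes\dots\otimes a_p$ satisfies the assumptions of Lemma~\ref{lem:poly}
with $w_i=w_{a_i}$. So the standard monomials are linearly independent.

Fix $a,b\in X$ and $k\ge N=w_a+w_b$. In degree $k$, the multiples of
$(x_1-x_2)^N$ form a space of dimension $k-N+1$. This is also the number of
monomials $x_1^ix_2^j$ with $i+j=k$, $i\ge w_a$, $j\ge w_b$. By
Lemma~\ref{lem:poly}, the remaining monomials of degree $k$ span a complement to
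that space. Therefore a product $a(i)b(j)$ of two high letters is equal in $B$ to
a combination of standard monomials $a(i')b(j')$, $i'+j'=k$. The height of
$a(i)b(j)$ is at most $(k-N)^2$. The height of $a(i')b(j')$ is greater, because
one of the numbers $i'-w_a$, $j'-w_b$ is negative and their sum is $k-N$. Such a
replacement preserves the multidegree and increases the height, so it can be
repeated only finitely many times. Hence the standard monomials span $B$.

It also follows that the height defines a decreasing algebra filtration on $B$
with the associated graded algebra
\[
 S(\cL_{\rm low})\otimes(\Bbbk\oplus\cL_{\rm high}),\qquad
 \cL_{\rm high}\cdot\cL_{\rm high}=0.
\]
The bar homology of this algebra is
$\Lambda(\cL_{\rm low})\otimes T(\cL_{\rm high})$, and in length $p$ it is
concentrated in homological degree $p$. The filtration is finite in each
multidegree, and its spectral sequence degenerates. Finally, the bar cycles of
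$B$ in $\cL^{\otimes p}$ form the space $K_p$ by \eqref{eq:K}.
\end{proof}

\subsection{A standard basis for the annihilation algebra}

Order the letters linearly so that the low ones precede the high ones. A word is
\emph{standard} if it is nondecreasing and contains at most one high letter.
Equivalently, all its subwords of length two are standard.

\begin{proposition}\label{prop:pbw}
The standard words form a basis of $A$. Hence the associated graded algebra of
$A$ with respect to length is $B$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:cubic}
 \text{an element $z\in P+\cL P+P\cL$ with zero cubic part lies in $P$.}
\end{equation}
Let a bar denote the image in the ordinary universal envelope of $\cL$. By
Lemma~\ref{lem:loc}, the space $\overline{\Loc}$ is spanned by the images of
symmetric tensors from $\Loc$, and $[\cL,\overline{\Loc}]\subseteq\overline{\Loc}$.
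Therefore $\bar z\equiv\sum_i\bar r_iy_i$ modulo $\overline{\Loc}$, where the
$r_i\in\Loc$ are symmetric and $y_i\in\cL$. Moreover, $\sum_ir_iy_i=0$ in
$S^3(\cL)$. Polarizing the identity
\[
 x^2y=\tfrac13(x^2y+xyx+yx^2)+\tfrac12[x^2,y]+\tfrac16[x,[x,y]]
\]
in $x$, we obtain
\[
 \sum_i\bar r_iy_i=\tfrac12\sum_i[\bar r_i,y_i]+\tfrac16\sum_i\ad(r_i)y_i .
\]
The right-hand side lies in $\overline{\Loc}$ by Lemma~\ref{lem:loc}. So
$\bar z=\bar r$ for some $r\in\Loc$. By the classical PBW Theorem, $z-r$ is a
combination of the elements $x\otimes y-y\otimes x-[x,y]$. This proves
\eqref{eq:cubic}.

Compare words by length, then by degree, then by height in the reverse order,
and then lexicographically. This is a monomial well-order. By
Proposition~\ref{prop:koszul} and its proof, $R$ has a basis of elements
$r=u-g$, where $u$ runs over the nonstandard words of length two and $g$ is a
combination of smaller standard words of the same length and degree. Thus the
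relations $P$ give the rewriting rules
\begin{equation}\label{eq:rules}
 u\to g+\tfrac12[r].
\end{equation}
All ambiguities are words of length three. The difference of two complete
reductions of such a word is a combination of standard words lying in
$P+\cL P+P\cL$. Its cubic part vanishes by Proposition~\ref{prop:koszul}. By
\eqref{eq:cubic} it lies in $P$, and so it is zero. The Diamond Lemma \cite{Be}
completes the proof.
\end{proof}

\begin{corollary}\label{cor:cont}
A linear map $\gamma\colon\cA(U)^{\otimes n}\to M$ is a basic cochain if and only
if, for every $p$, it vanishes on all but finitely many tensor products of
standard words of total length $p$.
\end{corollary}

\begin{proof}
There are finitely many elements \eqref{eq:normal} of a given length, and the
tensors \eqref{eq:um} are homogeneous. So $\gamma$ is a basic cochain if and only
if, for every $p$, it vanishes on all tensor products of words of total length
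$p$ and sufficiently large total degree. Since $L$ is finite, the bracket of
$\cL$ lowers the degree by at most a constant $c$. By \eqref{eq:rules}, a word of
length $p$ and degree $k$ is a combination of standard words of length at most
$p$ and degree at least $k-pc$. Hence it is enough to test standard words.
\end{proof}

\section{The Cartan--Eilenberg Theorem for balanced conformal algebras}

We keep the notation of Section~\ref{sec:basis}. For a conformal $U$-bimodule $M$,
put
\[
 \tK^n(w,M)=\bigoplus_{k\ge0}\Hom(K_{n,k},M).
\]

\begin{theorem}\label{thm:small}
The spaces $\tK^n(w,M)$ form a complex with the differential \eqref{eq:d}, in
which $\mathsf b$ is calculated by using $\frac12[\cdot,\cdot]$ as the product of
adjacent factors. The restriction of cochains
\[
 \tC(U,M)\to\tK(w,M)
\]
is a surjective quasi-isomorphism. It also induces a quasi-isomorphism of the
reduced complexes.
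\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pbw}, a tensor $z\in\cL^{\otimes n}$ satisfies
$\mathsf bz\in\cL^{\otimes(n-1)}$ if and only if $z\in K_n$. Since $\mathsf b^2=0$,
we get $\mathsf bK_n\subseteq K_{n-1}$. Also,
$K_n\subseteq(\cL\otimes K_{n-1})\cap(K_{n-1}\otimes\cL)$. So the cochains that
vanish on the spaces $K_n$ form a subcomplex $Z$. By Corollary~\ref{cor:cont},
the quotient is $\tK(w,M)$. The formula for $\mathsf b$ holds because the product
of $r\in R$ in $A$ is $\frac12[r]$.

Let $F^p$ consist of the cochains that vanish in total length less than $p$.
These subcomplexes form a decreasing separated filtration, which is complete by
Corollary~\ref{cor:cont}. The first and the last terms of \eqref{eq:d} send $F^p$
to $F^{p+1}$. Thus Proposition~\ref{prop:pbw} and Corollary~\ref{cor:cont} give
\[
 F^p/F^{p+1}=\bigoplus_{k\ge0}\Hom(\mathcal B_{p,k},M),
\]
where $\mathcal B_{p,k}$ is the part of the bar complex of $B$ of length $p$ and
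degree $k$. Correspondingly,
\[
 (Z\cap F^p)/(Z\cap F^{p+1})=\bigoplus_{k\ge0}\Hom(\mathcal B_{p,k}/K_{p,k},M),
\]
with $K_{p,k}$ placed in homological degree $p$. This complex is acyclic by
Proposition~\ref{prop:koszul}. Given a cocycle $\gamma\in Z$, we can therefore
choose successively $\eta_p\in Z\cap F^p$ such that
$\gamma-d(\eta_0+\dots+\eta_p)\in F^{p+1}$. Then $\gamma=d\sum_p\eta_p$, so $Z$ is
acyclic.

The space $K_n$ is stable under $\nabla=\sum_i\partial/\partial x_i$ and under
multiplication by $x_1+\dots+x_n$. The commutator of these operators is $n$, and
$\nabla$ is locally nilpotent. Hence $\nabla K_n=K_n$ for $n\ge1$. Considering the
component of the highest degree, we see that $D$ is injective on $\tK^n(w,M)$ for
$n\ge1$. The last assertion now follows from Section~\ref{subsec:coch}.
\end{proof}

The comparison map factors through the restriction from $K_n$ to $\Lambda^n$.
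We obtain an exact sequence of complexes
\begin{equation}\label{eq:Q}
\begin{gathered}
 0\to Q(w)\to\tK(w,M)\to\tC(L,M^{\ad})\to0,\\
 Q^n(w)=\bigoplus_{k\ge0}\Hom(K_{n,k}/\Lambda^n_k,M).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:CE}
Let $L$ be a finite balanced Lie conformal algebra, and let $M$ be a conformal
bimodule over one of its universal associative envelopes. Then, for every
$n\ge0$, the comparison maps induce isomorphisms
\[
 \varinjlim_N\widetilde{\HH}{}^n(U_N,M)\simeq\widetilde{\HL}{}^n(L,M^{\ad}),
 \qquad
 \varinjlim_N\HH^n(U_N,M)\simeq\HL^n(L,M^{\ad}).
\]
\end{theorem}

\begin{proof}
We may assume that $L$ is free over $H$. Choose admissible weights $w$ so large
that $M$ is a bimodule over $U(L;X,N_w)$. The weights $w+j$, $j\ge0$, are
admissible, and the functions $N_{w+j}$ are cofinal. The transition maps between
the complexes $\tK(w+j,M)$ are the restrictions along the inclusions
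$K_n(w+j+1)\subseteq K_n(w+j)$.

The space $\Loc$ is zero in degrees less than $2\min_aw_a$. So \eqref{eq:K} gives
\begin{equation}\label{eq:low}
 K_{n,k}(w)=\Lambda^n_k\quad\text{for all $n$ and all }k<2\min_aw_a .
\end{equation}
An element of $Q^n(w+j)$ has only finitely many homogeneous components. By
\eqref{eq:low}, its image in $Q^n(w+j')$ is zero for large $j'$. Thus
$\varinjlim_jQ(w+j)=0$, and \eqref{eq:Q} gives an isomorphism of complexes
\[
 \varinjlim_j\tK(w+j,M)\simeq\tC(L,M^{\ad}).
\]
Direct limits are exact, so Theorem~\ref{thm:small} implies the first assertion.
The second one follows by Section~\ref{subsec:coch}.
\end{proof}

By Proposition~\ref{prop:crit}, the theorem applies, in particular, to every
finite $L$ without a Virasoro quotient and every finite $L$-module. Let us now
find out at which level the classes appear. We denote by $\Bbbk$ the
one-dimensional bimodule on which $\partial$ and the algebra act as zero.

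\begin{corollary}\label{cor:KM}
Let $\mathfrak g$ be a finite-dimensional semisimple Lie algebra, and let $L$ be
$\Cur\mathfrak g$ or the Kac--Moody conformal algebra $K(\mathfrak g)$. Then the
comparison map
\[
 \HH^n(U_N,\Bbbk)\to\HL^n(L,\Bbbk)\simeq
 \HL^n(\mathfrak g,\Bbbk)\oplus\HL^{n+1}(\mathfrak g,\Bbbk)
\]
is surjective for all $N\ge2$ and $n\ge0$.
\end{corollary}

\begin{proof}
The map for $U_2$ factors through the map for $U_N$, so it is enough to take
$L=\Cur\mathfrak g$ and $w=1$. The complexes in \eqref{eq:Q} are graded by the
degree $k$, which is preserved by $d$ and raised by one by $D$. By
\eqref{eq:low}, the reduced complexes of $\tK(w,\Bbbk)$ and $\tC(L,\Bbbk)$
coincide for $k\le1$. The basic cohomology of $L$ is
$\HL^*(\mathfrak g,\Bbbk)$ and lies in degree $k=0$ \cite[Section~8]{BKV}. Hence
the reduced cohomology has the stated form and lies in degrees $k\le1$.
\end{proof}

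In the presence of conformal weights, the limit is attained at a finite level.
Let $L$, $X$, $w$ be as in Section~\ref{sec:basis}, and suppose that some
$v\in L$ satisfies
\[
 [v\oo0a]=\partial a,\qquad[v\oo1a]=\Delta_aa,\qquad \Delta_a\in\mathbb Q,
 \quad a\in X.
\]
For $h=v(1)$ we have $[h,a(n)]=-(n+1-\Delta_a)a(n)$. We call $n+1-\Delta_a$ the
\emph{energy} of $a(n)$ and extend it additively to words. Let $\kappa\le0$ be
the sum of the energies of all letters of negative energy. Put
$\mu=\min_a(w_a+1-\Delta_a)$, and let $\Gamma$ be the subgroup of $\mathbb Q$
generated by $1$ and the numbers $\Delta_a$.

\begin{theorem}\label{thm:stable}
Suppose that $\mu>0$, that $h$ acts locally finitely on $M^{\ad}$, and that it has
no eigenvalue $\beta\in\Gamma$ with $\beta\le-2\mu-\kappa$. Then the comparison
map
\[
 \HH^n(U(L;X,N_w),M)\to\HL^n(L,M^{\ad})
\]
is an isomorphism for all $n$, and the same holds for the basic cohomology.
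\end{theorem}

\begin{proof}
For $y\in\cL$, let $y\star z$ be the shuffle product
\[
 y\star(z_1\otimes\dots\otimes z_n)=\sum_{i=0}^n(-1)^i
 z_1\otimes\dots\otimes z_i\otimes y\otimes z_{i+1}\otimes\dots\otimes z_n,
\]
and put $(\iota\gamma)(z)=\gamma(h\star z)$. On Hochschild cochains we have the
Cartan formula $d\iota+\iota d=\theta$, where
$(\theta\gamma)(z)=[h,\gamma(z)]-\gamma([h,z])$. Since $B$ is commutative, the
shuffle product of its bar cycles is a cycle, so $y\star K_n\subseteq K_{n+1}$.
Also $y\star\Lambda^n\subseteq\Lambda^{n+1}$. Therefore $\iota$ and $\theta$ act
on $Q(w)$, and the Cartan formula holds there.

By Proposition~\ref{prop:koszul}, $\bigoplus_nK_n/\Lambda^n$ has the same
multigraded dimensions as
\begin{equation}\label{eq:char}
 \Lambda(\cL_{\rm low})\otimes
 \bigl(T(\cL_{\rm high})/\Lambda(\cL_{\rm high})\bigr).
\end{equation}
The energy is at least $\kappa$ on the first factor. It is at least $2\mu$ on the
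second one, which starts in length two. The operator $\theta$ is locally finite
on $Q(w)$. Its eigenvalues have the form $\beta+e$, where $\beta$ is an eigenvalue
of $h$ on $M^{\ad}$, $e\in\Gamma$ and $e\ge2\mu+\kappa$. None of them is zero.
So $\theta$ is invertible and null-homotopic, and $Q(w)$ is acyclic. It remains to
apply \eqref{eq:Q}, Theorem~\ref{thm:small} and Section~\ref{subsec:coch}.
\end{proof}

Let $M(\Delta,\alpha)=Hu$ be the $\Vir$-module with
$(v\oo\lambda u)=(\partial+\alpha+\Delta\lambda)u$. It is a left module over
$U_N(\Vir)$ for every $N\ge3$.

\begin{corollary}\label{cor:Vir}
Let $N\ge3$ and $m=\lceil N/2\rceil$. The comparison map
\[
 \HH^*(U_N(\Vir),M)\to\HL^*(\Vir,M)
\]
is an isomorphism for $M=\Bbbk$, and also for $M=M(\Delta,\alpha)$ unless $\Delta$
is an integer with $\Delta\le3-2m$. It is not an isomorphism for $M=M(3-2m,0)$.
\end{corollary}

\begin{proof}
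In $U_{2m}$ we have $0=[v\oo{2m-1}v]=2(v\oo{2m-1}v)$, so $U_{2m-1}=U_{2m}$. Apply
Theorem~\ref{thm:stable} with $w=m$, $\Delta_v=2$, $\kappa=-1$ and $\mu=m-1$.
Here $h$ acts on $(\partial+\alpha)^ju$ by the scalar $\Delta+j$. This proves the
first assertion.

Let $M=M(3-2m,0)$. The complex $Q(w)$ has the same cohomology as the kernel $Q_0$
of $\theta$. This kernel consists of the maps from the part of
$\bigoplus_nK_n/\Lambda^n$ of energy $2m-3$ to $\Bbbk u$. By \eqref{eq:char},
$Q_0^3$ and $Q_0^4$ are one-dimensional, and the other components are zero. Put
$r=(v\otimes v)(x_1-x_2)^{2m}$ and $z=v(0)\star r\in K_3$. The tensor $h\star z$
contains $v(1)\otimes v(0)\otimes v(m)\otimes v(m)$ with a nonzero coefficient, so
it is not skew-symmetric. Therefore $\iota\colon Q_0^4\to Q_0^3$ is bijective.
The Cartan formula gives $\iota d=0$ on $Q_0^3$. Thus the differential of $Q_0$ is
zero, and $Q(w)$ is not acyclic.

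The operator $D$ is injective on $Q(w)$ and raises the eigenvalues of $\theta$ by
one, so it acts as zero on the cohomology. Hence $Q(w)/DQ(w)$ is not acyclic
either. This complex is the kernel of the map of reduced complexes induced by
\eqref{eq:Q}.
\end{proof}

The right-hand side in Corollary~\ref{cor:Vir} is known \cite[Section~7]{BKV}.
So, for every $N\ge3$, the space $\HH^n(U_N(\Vir),\Bbbk)$ is one-dimensional for
$n=0,2,3$ and zero otherwise. If $\Delta=1-(3j^2\pm j)/2>3-2m$ with $j\ge0$, then
$\HH^n(U_N(\Vir),M(\Delta,0))$ has dimensions $1,2,1$ for $n=j,j+1,j+2$ and
vanishes for all other $n$.

Finally, we show that the hypothesis of Theorem~\ref{thm:CE} is exact in the
semisimple case.

\begin{theorem}\label{thm:ss}
For a nonzero finite semisimple Lie conformal algebra $L$, the following
conditions are equivalent:
\begin{enumerate}
\item[(a)] $L$ is isomorphic to $\Cur\mathfrak g$, $\Vir$ or
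$\Vir\ltimes\Cur\mathfrak g$, where $\mathfrak g$ is semisimple;
\item[(b)] $L$ is balanced;
\item[(c)] the comparison maps give an isomorphism \eqref{eq:main} for all $M$
and $n$;
\item[(d)] the map $\varinjlim_N\HH^6(U_N,\Bbbk)\to\HL^6(L,\Bbbk)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{ex:bal} and Theorem~\ref{thm:CE} give
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Suppose (a) fails. By
\cite[Section~7]{DK}, $L$ is a direct sum of algebras listed in (a). Hence
$L=L_1\oplus L_2$, where $L_1$ is $\Vir$ or $\Vir\ltimes\Cur\mathfrak g$, and
$L_2\ne0$ is semisimple.

Let $v$ be the Virasoro generator of $L_1$. In every envelope,
$\delta=[v\oo0\cdot\,]$ is a derivation. It acts as $\partial$ on $L_1$ and as
zero on $L_2$. Thus $\delta(a\oo\lambda b)=-\lambda(a\oo\lambda b)$ for $a\in L_1$,
$b\in L_2$. Comparing the degrees in $\lambda$, we get $(a\oo\lambda b)=0$.
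So $\cA(L_1)\cA(L_2)=0$ in $\cA(U_N)$ for every $N$.

Each $L_i$ has a retract $S_i$ isomorphic to $\Vir$ or to $\Cur\mathfrak s$ with
$\mathfrak s$ simple. Let $z_i$ be the skew-symmetric tensor
$v(0)\wedge v(1)\wedge v(2)$ in the first case. In the second case, let $z_i$ be
the exterior product of a basis of a subalgebra
$\mathfrak{sl}_2\subseteq\mathfrak s\otimes1\subseteq\mathfrak s[t]$. Then
$\mathsf bz_i=0$ and $\nabla z_i=0$. Moreover, $S_i$ has a basic $3$-cocycle which
does not vanish on $z_i$: it is
$(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)$ in the first
case, and the Cartan cocycle of $\mathfrak s$ in the second. By
Theorem~\ref{thm:CE}, its class comes from an envelope of $S_i$. Pulling back along
$L\to S_i$, we find, for large $N$, cocycles $\xi_1,\xi_2\in\tC^3(U_N,\Bbbk)$ such
that $\xi_i(z_j)\ne0$ if and only if $i=j$.

Consider the cocycle $\zeta=\xi_1\cup\xi_2+\xi_2\cup\xi_1$. Its antisymmetrization
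is $\rho\xi_1\wedge\rho\xi_2+\rho\xi_2\wedge\rho\xi_1=0$. On the other hand, at
every higher level the tensor $z=z_1\otimes z_2$ satisfies $\mathsf bz=0$ and
$\nabla z=0$. So all cochains in $d\tC+D\tC$ vanish on $z$, whereas
$\zeta(z)=\xi_1(z_1)\xi_2(z_2)\ne0$. Therefore $\zeta$ defines a nonzero element of
the kernel in (d).
\end{proof}

\end{document}
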